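# Crystal bases and a polynomial time test for symplectic tensor invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial time algorithm which decides whether a tensor product of three irreducible representations of a symplectic group of even rank has an invariant, when the highest weights are supported on the even nodes of the Dynkin diagram. The rank is part of the input and the weights are written in binary. For arbitrary weights and rank, the algorithm shows either that there is no invariant, or that there is one after every row of the three Young diagrams is repeated twice. The main ingredient is a proximity theorem for symplectic crystals, with a bound polynomial in the rank and independent of the weights. The exact problem for arbitrary weights is reduced to a saturation statement, which we do not prove.

## 1. Introduction

### 1.1.

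A basic purpose of crystal bases is to decompose tensor products. For the classical Lie algebras this is done by the tableaux of Kashiwara and Nakashima [KN, Na]. Kwon [Kw] extended the tableaux of types $B$ and $C$ to a semisimple tensor category over the quantum ortho-symplectic superalgebras. These rules express a multiplicity as the size of a set which is in general exponentially large. They do not tell us efficiently whether that set is empty.

In type $A$, the saturation theorem of Knutson and Tao [KT] reduces this question to linear programming [DM], and Bürgisser and Ikenmeyer [BI] gave a combinatorial algorithm. The saturation theorem in the recent preprint [Op] does the same in type $D$. For types $B$ and $C$, Mulmuley and Narayanan [MN] proposed an algorithm whose correctness depends on a conjecture. In the stable range the multiplicities are Newell–Littlewood numbers, whose saturation is due to Min [Mi].

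Outside the stable range, saturation fails badly for $Sp(2n)$. For example, every constituent $V(\nu)$ of $V(a\omega_n)\otimes V(b\omega_n)$ satisfies the $n$ congruences $\nu_i\equiv a+b\pmod 2$ [Ok]. The linear program for the tensor cone detects invariants for $(2\lambda,2\mu,2\nu)$ [BK, Sa], and so cannot see such conditions.

### 1.2.

Let $\beta=(\lambda,\mu,\nu)$ be a triple of partitions with at most $n$ parts, and put
$$c_n(\beta)=\dim\big(V(\lambda)\otimes V(\mu)\otimes V(\nu)\big)^{Sp(2n)} .$$
In the categories of [Kw], super duality turns the column lengths of a partition into coordinates of a highest weight. This suggests stretching columns instead of rows. Let $\beta^{(m)}$ be the triple for $Sp(2mn)$ obtained by repeating each part $m$ times. Polynomial time will mean time polynomial in $n$ and in the number of binary digits of the parts.

**Theorem.** *There is a deterministic polynomial time algorithm which, given $n$ and $\beta$, returns one of the statements*
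$$c_n(\beta)=0,\qquad c_{2n}(\beta^{(2)})\neq0,$$
*and the statement returned is true. If $n$ is even and $\lambda,\mu,\nu$ are combinations of $\omega_2,\omega_4,\dots,\omega_n$, then the second statement implies $c_n(\beta)\ne0$. For these weights, nonvanishing of $c_n(\beta)$ is therefore decidable in polynomial time.*

The weights in the last assertion include the example of 1.1, with $n/2$ independent congruences.

The main step is a proximity theorem, valid for all $\beta$ (Theorem 4.2). We compute a rational Littelmann path with the following property: if $c_n(\beta)\neq0$, then one of the crystal elements counted by $c_n(\beta)$ stays within $O(n^{12})$ of that path. The general proximity bounds of integer programming [CGST] involve subdeterminants of the constraint matrix. Ours comes instead from the degree bound for matrix invariants. It also gives an exact deterministic algorithm for all $\beta$ whose dependence on the rank is $n^{O(n)}$ (Corollary 6.2).

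We fall short of a polynomial time algorithm for all weights. By the Theorem, one would follow from the next statement, which we have not proved.

**Conjecture.** *If $c_{2n}(\beta^{(2)})\neq 0$ and $|\lambda|+|\mu|+|\nu|$ is even, then $c_n(\beta)\ne0$.*

No result below depends on it.

### 1.3.

In Section 2, we write the tensor product rule as a polytope in the column lengths. Its dimension is exponential in the size of the input. In Section 3, we compare the multiplicity spaces of nearby triples, and in Section 4 we deduce the proximity theorem. In Section 5, we show that a real point of the polytope gives an invariant for $\beta^{(2)}$. In Section 6, we cut the polytope down to polynomial size and prove the Theorem.

## 2. Symplectic tableaux in conjugate coordinates

### 2.1. Notation

Let $G=Sp(2n,\mathbb C)$, with Lie algebra $\mathfrak g$, weight lattice $\mathbb Z^n$ and fundamental weights $\omega_k=(1^k)$. For $\xi\in\mathbb R^n$, put $\xi[j]=\xi_1+\dots+\xi_j$ and $\|\xi\|=\sum|\xi_i|$. The conjugate of $\lambda$ is $\lambda'$. All constants in $O(\cdot)$ are absolute and effective.

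We assume $\mu\neq0$. Let $w=\mu_1$, and let $k_1\le\dots\le k_w$ be the column lengths of $\mu$. We use Kashiwara's tensor product convention and the embedding
$$B(\mu)\subset B(\omega_{k_1})\otimes\dots\otimes B(\omega_{k_w}).$$
A *solution* is an element $b\in B(\mu)$ with $\lambda+\mathrm{wt}(b)=\nu$ and $\varepsilon_i(b)\le\langle\lambda,\alpha_i^\vee\rangle$ for all $i$. The number of solutions is $c_n(\beta)$.

### 2.2. Kashiwara–Nakashima tableaux

A column in the alphabet $1<\dots<n<\bar n<\dots<\bar1$ is a pair $(I,J)$ of subsets of $\{1,\dots,n\}$, recording its unbarred and barred letters. Let $C_t=(I_t,J_t)$ be columns with
$$|I_t|+|J_t|=k_t\qquad(1\le t\le w).\tag{2.1}$$
For $0\le z\le n$, put
$$a_t(z)=|I_t\cap(0,z]|,\qquad d_t(z)=|J_t\cap(0,z]|,$$
$$g_t(z)=a_t(z)+d_t(z)-z,\qquad h_t(z)=a_{t+1}(z)+d_t(z)-z.$$

**Lemma 2.1.** *We have $C_1\otimes\dots\otimes C_w\in B(\mu)$ if and only if*
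$$g_t(y)\le0,\qquad h_t(z)\ge g_t(y),\qquad h_t(z)+k_{t+1}-k_t\ge g_{t+1}(y)\tag{2.2}$$
*for all $0\le z\le y\le n$ and all $t$ for which the terms are defined.*

**Proof.** We use the split form of the rule of [KN], as given in [Le]. Each column must be admissible, which is the first inequality. Moreover $rC_{t+1}\le lC_t$ must hold. To form $lC$ and $rC$, one goes through the elements $z\in I\cap J$ in decreasing order and matches each with the largest smaller number $u\notin I\cup J$ not yet used. Then $lC$ is obtained by replacing each $z$ by $u$, and $rC$ by replacing each $\bar z$ by $\bar u$.

Let $e_t(z)$ be the number of matched pairs $u\le z<z'$ of $C_t$. Then $e_t(n)=0$ and
$$e_t(z-1)=\max\{0,\ e_t(z)+g_t(z)-g_t(z-1)\}.$$
Hence $e_t(z)=\max_{y\ge z}g_t(y)-g_t(z)$.

The relation $rC_{t+1}\le lC_t$ says that each initial segment of the alphabet contains at least as many letters of $rC_{t+1}$ as of $lC_t$. That is,
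$$a_{t+1}(z)\ge a_t(z)+e_t(z),\qquad k_{t+1}-d_{t+1}(z)-e_{t+1}(z)\ge k_t-d_t(z).$$
These are the other two inequalities. ∎

### 2.3. Real patterns

**Definition 2.2.** A *pattern* for $\beta$ consists of real numbers $x^t_s$ $(0\le t\le w)$ and $p^t_s$ $(1\le t\le w)$, for $s\ge0$, which vanish for large $s$ and satisfy the following conditions.

1. $x^t_0=p^t_0=n$, and $x^0_s=\lambda'_s$, $x^w_s=\nu'_s$ for $s\ge1$.
2. Both $x^{t-1}_s$ and $x^t_s$ lie in $[p^t_{s+1},p^t_s]$.
3. The relations (2.1) and (2.2) hold for all real $z\le y$ in $[0,n]$, where $|\cdot|$ is Lebesgue measure and
$$I_t=\bigcup_{s\ge1}(x^{t-1}_s,p^t_s],\qquad J_t=\bigcup_{s\ge1}(x^t_s,p^t_s].$$

We regard $x^t$ as the conjugate of a "partition" in which the part $s$ has the real multiplicity $x^t_s-x^t_{s+1}$, and similarly for $p^t$.

**Proposition 2.3.**

1. *Integral patterns are in bijection with solutions.*
2. *The patterns form a rational polytope.*
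3. *If a pattern exists, then $c_{mn}(\beta^{(m)})\ne0$ for some $m\ge1$.*

**Proof.** (1) Start from $\kappa^0=\lambda$. Add a box to $\kappa^{t-1}$ in each row of $I_t$ to get $\hat\kappa^t$, and then remove a box in each row of $J_t$ to get $\kappa^t$. By [Na], an element of $B(\mu)$ is a solution exactly when all of these are partitions and $\kappa^w=\nu$. Take $x^t=(\kappa^t)'$ and $p^t=(\hat\kappa^t)'$. Condition 2 says that the differences are vertical strips. The functions in (2.2) are then affine between consecutive integers, so real $z,y$ give no further conditions.

(2) For $z\in[x^t_{s+1},x^t_s]$ and $y\in[p^t_{u+1},p^t_u]$ we have
$$h_t(z)=\min(z,p^t_{s+1})+\min(z,p^{t+1}_{s+1})-z+(\text{linear}),$$
$$g_t(y)=\max(y,x^{t-1}_u)+\max(y,x^t_u)-y+(\text{linear}),$$
where the last terms are linear in the entries of the pattern. The first expression is concave and the second is convex, jointly in all variables.

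The list $x^t_0\ge p^t_1\ge x^t_1\ge p^t_2\ge\cdots$ cuts the region $z\le y$ into rectangles and triangles. On each of them, $h_t(z)-g_t(y)$ is concave. So the second inequality of (2.2) need only be imposed when $z$ and $y$ are terms of this list and $z$ does not precede $y$. Each such condition is a conjunction of at most $16$ linear inequalities.

The third inequality is treated in the same way, with $p^{t+1}$ in place of $p^t$ in the list. The first need only be imposed at $y=p^t_u$. The remaining conditions are linear, and they force $x^t_s=p^t_s=0$ for $s>\lambda_1+t$.

(3) There is a rational pattern by (2). Multiplying it by a common denominator $m$ gives an integral pattern for $\beta^{(m)}$. ∎

## 3. Nearby multiplicity spaces

### 3.1. A degree bound

Fix $\mu$, and put
$$K(\lambda,\nu)=\{\,v\in V(\mu)_{\nu-\lambda}\mid e_i^{\langle\lambda,\alpha_i^\vee\rangle+1}v=0\ \text{for all } i\,\}.$$
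Let $\xi_\lambda\in V(\lambda)^*$ be the coefficient of a highest weight vector, and let $\eta_\nu\in V(\nu)^*$ be the coefficient of a lowest weight vector. By [PRV], the map $\xi_\lambda\otimes1\otimes\eta_\nu$ is an isomorphism from $(V(\lambda)\otimes V(\mu)\otimes V(\nu))^G$ onto $K(\lambda,\nu)$. Let $U_k(\mathfrak g)$ denote the standard filtration of the enveloping algebra.

**Theorem 3.1.** *Let $0\ne v\in K(\lambda_0,\nu_0)$ and $r=\|\lambda-\lambda_0\|+\|\nu-\nu_0\|$. If $K(\lambda,\nu)\neq0$, then*
$$U_k(\mathfrak g)v\cap K(\lambda,\nu)\ne0\qquad\text{for } k=14n^3r.$$

**Proof.** Put $V=V(\omega_1)$ and
$$M_0=V(\lambda_0)\otimes V(\mu)\otimes V(\nu_0),\qquad M=V(\lambda)\otimes V(\mu)\otimes V(\nu).$$
Let $\iota\in M_0^G$ correspond to $v$.

By the Pieri rule, there is a surjection $P:V^{\otimes r}\otimes M_0\to M$ of $G^3$-modules. Here the first copy of $G$ acts on $\|\lambda-\lambda_0\|$ of the factors $V$, and the third copy acts on the others. The vectors $u\in M_0$ with $P(V^{\otimes r}\otimes u)=0$ form a proper $G^3$-submodule, which must be zero. So $P(V^{\otimes r}\otimes\iota)\neq0$.

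Since $M$ is irreducible over $\mathcal U=U(\mathfrak g^{\oplus3})$, the map
$$\mathcal U\otimes V^{\otimes r}\to M,\qquad X\otimes u\mapsto X\,P(u\otimes\iota)$$
is surjective. It is equivariant for the diagonal $G$, because $\iota$ is invariant. It therefore induces a surjection of left $\mathcal U^G$-modules
$$(\mathcal U\otimes V^{\otimes r})^G\to M^G.\tag{3.1}$$

The associated graded module of the source is $(S(\mathfrak g^{\oplus3})\otimes V^{\otimes r})^G$. By the first fundamental theorem for $G$, it is spanned over $S(\mathfrak g^{\oplus3})^G$ by tensor products of $r/2$ words in three generic elements of $\mathfrak g$. Each word is viewed in $\mathrm{End}(V)\cong V\otimes V$ and placed in two of the $r$ factors.

By the theorem of Razmyslov and Procesi [Ra, Pr], every word in $d\times d$ matrices is a combination of words of length at most $d^2$, with polynomials in traces as coefficients. Taking $d=2n$, we see that the source of (3.1) is generated in filtration degree at most $D=2n^2r$. Since $M^G\neq0$, some generator has a nonzero image. Applying $\xi_\lambda\otimes1\otimes\eta_\nu$ to that image gives a nonzero element of $K(\lambda,\nu)$. It is a sum of terms
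$$X\,(\xi\otimes1\otimes\eta)(\iota),\qquad X\in U_D(\mathfrak g),$$
where $\xi\in V(\lambda_0)^*$ and $\eta\in V(\nu_0)^*$ are weight vectors.

Say that $\xi$ has depth $p$ if it is supported at height $p$ below the highest weight. Say that $\eta$ has depth $q$ if it is supported at height $q$ above the lowest weight. Roots have height at most $2n$ and weights of $V$ have height at most $n$. So $p,q\le2nD+2nr$ in the terms above.

We claim that $(\xi\otimes1\otimes\eta)(\iota)\in U_{p+q}(\mathfrak g)v$. If $p>0$, we may assume $\xi=\xi'\circ e_i$ with $\xi'$ of depth $p-1$. The invariance of $\iota$ gives
$$(\xi\otimes1\otimes\eta)(\iota)=-e_i(\xi'\otimes1\otimes\eta)(\iota)-(\xi'\otimes1\otimes(\eta\circ e_i))(\iota),$$
and $\eta\circ e_i$ is zero or has depth $q-1$. If $p=0$ and $q>0$, we argue in the same way with $\eta=\eta'\circ f_i$, using $\xi\circ f_i=0$. The claim follows by induction. Finally, $D+4nD+4nr\le14n^3r$. ∎

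### 3.2. The dual canonical basis

Let $\{b^*\}_{b\in B(\mu)}$ be the dual canonical basis of $V(\mu)$. The kernel of $e_i^{l+1}$ is spanned by the $b^*$ with $\varepsilon_i(b)\le l$ [Ka]. So $K(\lambda,\nu)$ is spanned by the $b^*$ for which $b$ is a solution.

We give $\bigoplus_\mu V(\mu)$ the Cartan product. Let $V(\mu)_{j,\le c}$ be the sum of the weight spaces of weight $\xi$ with $\xi[j]\le c$, and define $V(\mu)_{j,>c}$ similarly.

**Lemma 3.2.** *Let $\mu=\mu^1+\mu^2$ with $\mu^1,\mu^2$ dominant, and write $b=b_1\otimes b_2$ under $B(\mu)\subset B(\mu^1)\otimes B(\mu^2)$. Then $V(\mu^1)_{j,\le c}\cdot V(\mu^2)$ is spanned by the $b^*$ with $\mathrm{wt}(b_1)[j]\le c$.*

**Proof.** Under the contravariant form, the annihilator of this subspace is
$$V(\mu)\cap\big(V(\mu^1)_{j,>c}\otimes V(\mu^2)\big).$$
By [Lu, Chapter 27], the tensor product has a canonical basis $\{b_1\diamond b_2\}$ containing that of $V(\mu)$. Moreover $b_1\diamond b_2-b_1\otimes b_2$ involves only first factors of weight higher than $\mathrm{wt}(b_1)$. Hence both spaces in the intersection are spanned by subsets of this basis. The intersection is spanned by the $b\in B(\mu)$ with $\mathrm{wt}(b_1)[j]>c$. ∎

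For $b=C_1\otimes\dots\otimes C_w$ and an integer $0\le t\le w$, put $\pi_b(t)=\mathrm{wt}(C_1\otimes\dots\otimes C_t)$.

**Corollary 3.3.** *Let $b$ be a solution for $(\lambda_0,\mu,\nu_0)$, and let $r$ be as in Theorem 3.1. If $c_n(\beta)\neq0$, then there is a solution $z$ for $\beta$ such that*
$$\pi_z(t)[j]\le\pi_b(t)[j]+28n^3r\qquad\text{for all } t\text{ and } j.$$

**Proof.** Apply Theorem 3.1 to $v=b^*$, and let $z^*$ occur in a nonzero vector of $U_k(\mathfrak g)b^*\cap K(\lambda,\nu)$. Then $z$ is a solution. The Lie algebra acts by derivations, and $\alpha[j]\le2$ for every root $\alpha$. So $U_k(\mathfrak g)$ maps $V(\mu^1)_{j,\le c}\cdot V(\mu^2)$ into $V(\mu^1)_{j,\le c+2k}\cdot V(\mu^2)$. Now use Lemma 3.2 with $\mu^1=\omega_{k_1}+\dots+\omega_{k_t}$. ∎

## 4. The proximity theorem

Corollary 3.3 bounds a solution from one side only. We get a bound from both sides by starting from a path which is as low as possible.

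### 4.1. Rational paths

Put $\tau_k=\#\{t\mid k_t\le k\}$ and $T_k=[\tau_{k-1},\tau_k]$. Let $\mu(t)$, $0\le t\le w$, be the path from $0$ with velocity $\omega_k$ on $T_k$.

In Littelmann's model [Li1], the root operators generate from this path a path $\pi_b$ for each $b\in B(\mu)$. At integer times it agrees with the $\pi_b$ of 3.2. On $T_k$ it is a translate of a Lakshmibai–Seshadri path. Its directions there lie in the Weyl group orbit of $\omega_k$ and form a chain which increases in the dominance order. Its corners occur at times in $\frac12\mathbb Z$. In particular:

- $\pi_b$ has at most $n(n^2+1)$ linear pieces;
- $\pi_b(t)[j]$ is convex on each $T_k$, with integer slopes in $[-n,n]$.

Let $\Delta\subset\mathbb R^{n^2}$ be the string polytope of $B(\mu)$ for the reduced word of [Li2, Section 6]. It is given by $O(n^2)$ explicit inequalities, and the lattice points of $N\Delta$ parametrize $B(N\mu)$. We identify lattice points with crystal elements. We shall use the following fact [Ca]: if $b$ and $b'$ have string parameters $x$ and $x'$, then the basis vector with string parameter $x+x'$ occurs in $b^*\cdot b'^*$.

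For a rational point $x\in\Delta$, choose $N$ such that $Nx$ is integral, and set
$$\pi_x(t)=N^{-1}\pi_{Nx}(Nt),\qquad \varepsilon_i(x)=-\min_t\langle\pi_x(t),\alpha_i^\vee\rangle.$$
This does not depend on $N$, because root operators are compatible with stretching [Li1].

The path $\pi_x$ can be computed in polynomial time. Indeed, it is obtained from $\mu(\cdot)$ by $n^2$ operations
$$\pi(t)\mapsto\pi(t)-\min\Big\{a,\ \min_{u\ge t}H(u)-\min_uH(u)\Big\}\alpha_i,\qquad H=\langle\pi,\alpha_i^\vee\rangle,$$
where $a$ is a coordinate of $x$. Every intermediate path has $O(n^3)$ pieces, with corners at times in $\frac1{2N}\mathbb Z$.

### 4.2. A convex potential

For $1\le k,j\le n$ and integers $-n\le p\le n$, put
$$\Phi_{kjp}(x)=\min_{t\in T_k}\big(\pi_x(t)[j]-pt\big),\qquad\Phi=\sum_{k,j,p}\Phi_{kjp}.$$
By the convexity in $t$ noted above,
$$\pi_x(t)[j]=\max_p\big(pt+\Phi_{kjp}(x)\big)\qquad(t\in T_k).\tag{4.1}$$

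**Lemma 4.1.** *The functions $\Phi_{kjp}$ and $\varepsilon_i$ are convex on the rational points of $\Delta$.*

**Proof.** Let $(x,t)$ be a rational convex combination of two rational points $(x_1,t_1)$ and $(x_2,t_2)$ of $\Delta\times T_k$. Write its coefficients as $N_1/N$ and $N_2/N$, where $N=N_1+N_2$ and all $N_lx_l$ and $N_lt_l$ are integral.

By Lemma 3.2, the vector $(N_lx_l)^*$ lies in
$$V(N_l\mu(t_l))_{j,\le c_l}\cdot V(N_l\mu-N_l\mu(t_l)),\qquad c_l=N_l\pi_{x_l}(t_l)[j].$$
Since $\mu(\cdot)$ is affine on $T_k$, the product of these two vectors lies in
$$V(N\mu(t))_{j,\le c_1+c_2}\cdot V(N\mu-N\mu(t)).$$
The vector $(Nx)^*$ occurs in the product. So Lemma 3.2 gives $N\pi_x(t)[j]\le c_1+c_2$. Thus $\pi_x(t)[j]$ is jointly convex in $(x,t)$, and $\Phi_{kjp}$ is convex.

Since $e_i$ is a derivation, the same product is killed by the power of $e_i$ with exponent $N_1\varepsilon_i(x_1)+N_2\varepsilon_i(x_2)+1$. This proves the convexity of $\varepsilon_i$. ∎

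The failure of $x$ to be a solution is measured by the convex function
$$\mathrm{err}(x)=\|\lambda+\pi_x(w)-\nu\|+\sum_i\max\{0,\ \varepsilon_i(x)-\langle\lambda,\alpha_i^\vee\rangle\}.$$

**Theorem 4.2.** *There are an integer $R=O(n^{12})$, depending only on $n$, and a deterministic polynomial time algorithm which computes a rational point $x\in\Delta$ with the following property. If $c_n(\beta)\ne0$, then $\mathrm{err}(x)\le1$, and some solution $z$ satisfies*
$$\big|\pi_z(t)[j]-\pi_x(t)[j]\big|\le R\qquad(0\le t\le w,\ 1\le j\le n).$$

**Proof.** We have $|\Phi|\le B$ for an explicit $B=O(n^4w)$. The function $\Psi=\Phi+(2B+1)\,\mathrm{err}$ is convex on the explicit polytope $\Delta$. It has an explicit bound and can be evaluated in polynomial time. Apply the ellipsoid method to its epigraph over the affine hull of $\Delta$ [GLS, Section 4.3]. This finds in polynomial time a rational $x\in\Delta$ with $\Psi(x)\le\inf\Psi+1$.

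Suppose that $c_n(\beta)\ne0$. Every solution $z$ has $\mathrm{err}(z)=0$. Hence
$$\mathrm{err}(x)\le1,\qquad \Phi(x)\le\Phi(z)+1\quad\text{for every solution } z.\tag{4.2}$$

Choose $N$ such that $Nx$ is integral and all corners of $\pi_{Nx}$ occur at integer times. Then every column $C$ of the tableau $Nx$ has extremal weight, so $lC=rC=C$. The condition on adjacent columns is transitive on such columns. So the columns numbered $N,2N,\dots,wN$ form an element $b\in B(\mu)$.

The paths $\pi_b$ and $\pi_x$ have the same velocity on all but $O(n^3)$ unit intervals. Hence $\|\pi_b(t)-\pi_x(t)\|=O(n^4)$. It follows that $b$ is a solution for $(\lambda_0,\mu,\nu_0)$, where
$$\lambda_0=\lambda+L(\omega_1+\dots+\omega_n),\qquad \nu_0=\lambda_0+\mathrm{wt}(b),$$
for some $L=O(n^4)$. Here $\|\lambda-\lambda_0\|+\|\nu-\nu_0\|=O(n^6)$.

By Corollary 3.3, there is a solution $z$ for $\beta$ with $\pi_z(t)[j]\le\pi_x(t)[j]+O(n^9)$ at integer times, and hence at all times. Therefore
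$$\Phi_{kjp}(z)-\Phi_{kjp}(x)\le O(n^9).$$
There are $O(n^3)$ of these differences, and their sum is at least $-1$ by (4.2). So each has absolute value $O(n^{12})$. Now apply (4.1). ∎

## 5. Saturation in the direction of the rank

In this section we prove the following.

**Theorem 5.1.** *If $c_{mn}(\beta^{(m)})\ne0$ for some $m\ge1$, then $c_{2n}(\beta^{(2)})\ne0$.*

### 5.1. Three flags and an alternating form

Choose $a\ge\max(\lambda_1,\mu_1,\nu_1)$. Put
$$\lambda^\dagger=(n-\lambda'_a,\dots,n-\lambda'_1),\qquad \nu^\dagger=(n-\nu'_{2a},\dots,n-\nu'_1),$$
and define $\mu^\dagger$ like $\lambda^\dagger$.

By skew Howe duality [Ho], the $Sp(2n)\times Sp(2a)$-module $\bigwedge(\mathbb C^{2n}\otimes\mathbb C^a)$ is the sum of the modules $V(\lambda)\otimes V(\lambda^\dagger)$ over $\lambda\subset(a^n)$. Hence $c_n(\beta)$ is the multiplicity of $V(\lambda^\dagger)\otimes V(\mu^\dagger)$ in the restriction of $V(\nu^\dagger)$ from $Sp(4a)$ to $Sp(2a)\times Sp(2a)$. Passing to $\beta^{(m)}$ multiplies these three weights by $m$.

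Let $U=\mathbb C^{2a}$, and let $\mathrm{Fl}$ be the variety of flags $U=Q^0\supset Q^1\supset\dots\supset Q^{2a}=0$. For a weakly decreasing $\gamma\in\mathbb Z^{2a}$, the line bundle $L(\gamma)=\bigotimes_i(Q^{i-1}/Q^i)^{\gamma_i}$ has the Schur module $S_\gamma U$ as its space of sections. We extend $\lambda^\dagger$ and $\mu^\dagger$ by zeros, and put
$$\nu^\ddagger=(-\nu^\dagger_{2a},\dots,-\nu^\dagger_1),\qquad\mathcal L=L(\nu^\ddagger)\boxtimes L(\lambda^\dagger)\boxtimes L(\mu^\dagger).$$
Let $Z\subset\mathrm{Fl}^3\times\bigwedge^2U^*$ be the variety of $(F,Q,Q',\omega)$ such that $Q^a$ and $Q'^a$ are isotropic for $\omega$.

**Lemma 5.2.** $c_{mn}(\beta^{(m)})=\dim H^0(Z,\mathcal L^m)^{GL(U)}$.

**Proof.** Let $A,A'$ be symplectic spaces of dimension $2a$. By the Borel–Weil theorem, the left side counts $Sp(A)\times Sp(A')$-invariant sections on the variety of triples of isotropic flags in $A$, $A'$ and $A\oplus A'$.

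Let $\Lambda,\Lambda',U_0$ be the Lagrangians of such a triple. The map $U_0\to A/\Lambda$ fails to be surjective exactly when $U_0\cap\Lambda\neq0$. This happens in codimension $a+1\ge2$. We may therefore restrict to the open set where both $U_0\to A/\Lambda$ and $U_0\to A'/\Lambda'$ are surjective.

Identify $U_0$ with $U$. It carries a flag $F$, the inverse images of the flags in $A/\Lambda$ and $A'/\Lambda'$, and the form $\omega=\omega_A|_U=-\omega_{A'}|_U$. This is a point of $Z$, apart from the steps of $Q$ and $Q'$ beyond $a$, along which $\mathcal L$ is trivial.

Conversely, suppose that $Q^a$ is isotropic. A form-preserving map $u\mapsto(\bar u,\psi(u))$ from $U$ to $U/Q^a\oplus(U/Q^a)^*$ is given by a solution of
$$\psi(u)(\bar u')-\psi(u')(\bar u)=\omega(u,u').$$
Solutions exist locally in families. They are unique up to a symmetric form on $U/Q^a$, that is, up to the unipotent radical of the stabilizer of $\Lambda$. The same holds for $Q'^a$ and $-\omega$. The two constructions identify the invariant sections. ∎

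### 5.2. Degenerating the form to a flag

Let $Y\subset\mathrm{Fl}^3$ be the set of $(Q,E,Q')$ such that
$$\mathrm{rk}(Q^a\to U/E^{2k})\le k,\qquad\mathrm{rk}(Q'^a\to U/E^{2k})\le k\qquad(1\le k\le a).\tag{5.1}$$
These are Schubert conditions on $Q$ and on $Q'$ relative to $E$, so $Y$ is irreducible and normal. Each is a geometric analogue of the condition in Sundaram's branching rule [Su].

For a flag $Q$ with weakly decreasing real weights $\gamma$, the *weight* of a subspace $U'\subset U$ is
$$\sum_i\gamma_i\dim\big((U'\cap Q^{i-1})/(U'\cap Q^i)\big).$$
For several weighted flags we add the weights. A system of weighted flags is *semistable* if $U$ has weight $0$ and every subspace has weight at least $0$. It is *stable* if moreover every proper nonzero subspace has positive weight. For rational weights, semistability means that some invariant section of a positive power of the corresponding line bundle is nonzero at that point. This is the Hilbert–Mumford criterion.

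Call a real vector $\delta$ with $\delta_1=\delta_2\ge\delta_3=\delta_4\ge\dots\ge\delta_{2a}\ge0$ *feasible* if some $(F,Q,E,Q')\in\mathrm{Fl}\times Y$ is semistable for the weights $(\nu^\ddagger,\lambda^\dagger,\delta,\mu^\dagger)$.

**Lemma 5.3.** *Let $E$ be a partial flag with steps of even codimension, satisfying (5.1) at these steps. In each graded piece of $E$, take a basis for which the subspaces induced by $Q^a$ and $Q'^a$ are coordinate subspaces. Then each basis can be split into pairs in such a way that every ordering of its pairs gives a refinement of $E$ satisfying (5.1).*

**Proof.** Give each basis vector a type in $\{0,1\}^2$, recording whether it lies in the two subspaces. Pair vectors of complementary types for as long as possible. The remaining vectors have at most two types, and these agree in one coordinate. Pair vectors of different types for as long as possible, and then pair the rest.

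For each of the two subspaces, either every pair has at most one vector in it, or every pair has at least one. In any ordering of the pairs, the differences between the two sides of (5.1) are therefore monotone across the graded piece. They are nonnegative at both ends, hence throughout. ∎

**Lemma 5.4.** *If $c_{mn}(\beta^{(m)})\neq0$ for some $m\ge1$, then a feasible $\delta$ exists.*

**Proof.** We use the horospherical contraction of Popov [Po]. The ring $S(\bigwedge^2U)$ is the multiplicity-free sum of the $S_\delta U$ with $\delta_{2k-1}=\delta_{2k}$ for all $k$. Filter it by the lexicographic order on $\delta$. The associated graded ring has the Cartan product. It is generated by the Plücker coordinates of the even steps $E^{2k}$ of a flag, and these are the symbols of the coefficients of $\omega^k$.

Let $\mathcal A$ be the tensor product of $S(\bigwedge^2U)$ with the multihomogeneous coordinate ring of $\mathrm{Fl}^3$, and let $\mathcal I$ be the ideal of $Z$. Write $\mathcal A_m$ for the component corresponding to $\mathcal L^m$.

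The ring $\bigoplus_mH^0(Z,\mathcal L^m)$ is finite over $\bigoplus_m(\mathcal A/\mathcal I)_m$, and the same holds for the subrings of invariants. By Lemma 5.2, $(\mathcal A/\mathcal I)_m$ therefore has invariants for infinitely many $m$. So does $(\mathrm{gr}\,\mathcal A/\mathrm{gr}\,\mathcal I)_m$. By finite generation, there is an invariant $f\in\mathrm{gr}\,\mathcal A$, homogeneous of some degree $(m,\delta)$ with $m>0$, which is not nilpotent modulo $\mathrm{gr}\,\mathcal I$.

Choose a zero of $\mathrm{gr}\,\mathcal I$ at which $f\ne0$. Its nonzero Plücker vectors define partial flags $F,Q,E,Q'$. These include all steps at which the respective weights jump.

Let $i\le a$ be the largest index such that $Q^i$ is present. On $Z$, the form $\omega^k$ vanishes whenever more than $k+a-i$ of its arguments lie in $Q^i$. These equations are linear in the coefficients of $\omega^k$. Their symbols say that
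$$\mathrm{rk}(Q^i\to U/E^{2k})\le k+a-i$$
for each step $E^{2k}$ that is present.

Let $Q^a$ be an intersection of dimension $a$ of $Q^i$ with a step of some full flag refining $E$. Then the first inequality of (5.1) holds at the steps of $E$. Choose $Q'^a$ in the same way. By Lemma 5.3, the flags can be completed to a point of $\mathrm{Fl}\times Y$. The section $f$ is nonzero there, so $\delta/m$ is feasible. ∎

### 5.3. Half-integrality

The next argument follows the idea of extremal solutions in [KT]. Odd cycles appear in the same way in [Mi].

**Lemma 5.5.** *If a feasible $\delta$ exists, then there is one with entries in $\frac12\mathbb Z$.*

**Proof.** Subspaces have only finitely many possible positions relative to four flags, and $\sum\delta_i$ is fixed. So the feasible vectors form a finite union of polytopes. Choose one which maximizes $\sum\delta_i^2$.

Take a semistable point and pass to the associated graded system of a Jordan–Hölder filtration. This is a limit under a one-parameter subgroup, so it lies in $\mathrm{Fl}\times Y$. Thus we may assume that $U=U_1\oplus\dots\oplus U_l$, compatibly with the four flags, with each $U_j$ stable.

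Coarsen $E$ to the steps at which $\delta$ jumps. Choose bases as in Lemma 5.3, with each basis vector in one of the $U_j$, and pair them as in that lemma. Form a graph on $\{1,\dots,l\}$ with one edge for each pair of positive $\delta$-weight. The edge joins the summands containing the two vectors, and loops are allowed. Give an edge $\{j,j'\}$ the incidence vector $\mathbf e_j+\mathbf e_{j'}$.

Suppose that the incidence vectors satisfy a nontrivial linear relation with coefficients $c_e$. Add $\pm\epsilon c_e$ to the weight of both vectors of each edge $e$, and refine $E$ accordingly. For small $\epsilon$, each $U_j$ still has weight zero and is still stable. By Lemma 5.3 we remain in $\mathrm{Fl}\times Y$. For one of the two signs $\sum\delta_i^2$ increases, which is a contradiction.

So the incidence vectors are independent. Each component of the graph is then a tree, or has a single cycle, of odd length. Since $U_j$ has weight zero and the other three weights are integral, the $\delta$-weights at each vertex have an integral sum. Removing leaves one at a time shows that the edges outside the cycles have integral weights. An alternating sum around each odd cycle shows that the remaining weights lie in $\frac12\mathbb Z$. ∎

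### 5.4. From a feasible weight to an invariant

We use two facts about Bott–Samelson varieties. Take reduced words for the longest element and for the two generic relative positions in $Y$. Their concatenation $(i_1,\dots,i_r)$ gives a Bott–Samelson resolution of $Y$. Let $\mathcal N$ be the restriction to $Y$ of a dominant line bundle on $\mathrm{Fl}^3$.

- Every section of $\mathcal N$ extends to $\mathrm{Fl}^3$ [LLM].
- Evaluate sections at $(\exp t_1f_{i_1},\dots,\exp t_rf_{i_r})$, so that they become polynomials in $t_1,\dots,t_r$. Let $v(s)$ be the lexicographically largest exponent of $s$, with $t_1>\dots>t_r$. Then the values of $v$ on the nonzero sections of $\mathcal N^d$ are exactly the lattice points of $d\Delta_Y$, where $\Delta_Y$ is the generalized string polytope [Fu].

**Lemma 5.6.** *If there is an integral feasible $\delta$, then $c_n(\beta)\ne0$.*

**Proof.** Put $\mathcal N=L(\lambda^\dagger)\boxtimes L(\delta)\boxtimes L(\mu^\dagger)$ and $\mathcal M=L(\nu^\ddagger)\boxtimes\mathcal N$. Let $X$ be the image of $\mathrm{Fl}\times Y$ in the product of partial flag varieties on which $\mathcal M$ is ample. Put $\mathcal R_d=H^0(X,\mathcal M^d)^{GL(U)}$. Since $\delta$ is feasible, we can choose $d>0$ such that $\mathcal R_d\ne0$ and $\mathcal R_d$ generates $\bigoplus_e\mathcal R_{de}$.

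Fixing $F$ at the flag stabilized by the lower triangular Borel subgroup turns an invariant into a lowest weight section on $Y$. So $v$ is defined on invariants. Let $f\in\mathcal R_d$ have the largest value of $v$. Then $v(g)\le e\,v(f)$ for every nonzero $g\in\mathcal R_{de}$.

Send $g/f^e$ to the ratio of the coefficients of $t^{e\,v(f)}$ in $g$ and in $f^e$. This defines a homomorphism $\mathbb C[X_f]^{GL(U)}\to\mathbb C$. Let $O$ be the corresponding closed orbit in the affine variety $X_f$.

We now argue as in Kempf's descent lemma. The stabilizer of a system of flags is the unit group of an algebra, so it is connected. At a point of $O$ it acts on the fibre of $\mathcal M$ by a character whose $d$-th power is trivial, because $f$ is nonzero there. The character is therefore trivial, and $\mathcal M|_O$ has a nonzero invariant section. By reductivity this section extends to an invariant section on $X_f$, which we write as $g/f^e$ with $g\in\mathcal R_{de+1}$.

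The function $g^d/f^{de+1}$ is nonzero on $O$. This means that $d\,v(g)=(de+1)\,v(f)$. Hence $v(f)/d$ is a lattice point of $\Delta_Y$, and it equals $v(s)$ for a section $s$ of $\mathcal N$. Monomials are weight vectors, so we may take $s$ to be a weight vector. Its weight is $1/d$ times that of $f$.

A section is invariant under the lower unitriangular group exactly when it does not involve the variables of the first reduced word. This happens exactly when the corresponding coordinates of its value $v$ vanish. It holds for $f$, and hence for $s$. Thus $S_{\nu^\dagger}U$ occurs in $H^0(Y,\mathcal N)$. So there is an invariant
$$\phi\in S_{\nu^\ddagger}U\otimes S_{\lambda^\dagger}U\otimes S_\delta U\otimes S_{\mu^\dagger}U$$
which is nonzero at a general point $(F,Q,E,Q')$ of $\mathrm{Fl}\times Y$.

At a general point we have $U=Q^a\oplus Q'^a$. By (5.1), there are then bases $u_i$ of $Q^a$ and $u'_i$ of $Q'^a$ such that $E^{2k}$ is spanned by the $u_i,u_i'$ with $i>k$. For all scalars $s_1,\dots,s_a$, the form $\omega=\sum s_i\,u_i^*\wedge u_i'^*$ gives a point $(F,Q,Q',\omega)$ of $Z$.

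Regard $\phi$ as a section of $\mathcal L$ on $Z$ through $S_\delta U\subset S(\bigwedge^2U)$. The module $S_\delta U$ is spanned by translates of a product of Pfaffians. In the Pfaffian of $\omega$ on $2k$ vectors, the lexicographically largest possible monomial is $s_1\cdots s_k$. Its coefficient is the determinant of these vectors in $U/E^{2k}$. Hence the coefficient of $\prod_i s_i^{\delta_{2i}}$ in $\phi(F,Q,Q',\omega)$ is a nonzero multiple of $\phi(F,Q,E,Q')$. So $\phi$ is nonzero on $Z$, and Lemma 5.2 applies. ∎

**Proof of Theorem 5.1.** By Lemmas 5.4 and 5.5, there is a feasible $\delta$ for $\beta$ such that $2\delta$ is integral. Then $2\delta$ is feasible for $\beta^{(2)}$. Apply Lemma 5.6 to $\beta^{(2)}$. ∎

## 6. The algorithm

### 6.1. A linear program of polynomial size

Compute $x$ as in Theorem 4.2. If $\mathrm{err}(x)>1$, then $c_n(\beta)=0$ and we stop. Otherwise put
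$$y(t)=\lambda+\pi_x(t),\qquad \varrho=2R+n.$$
Since $\mathrm{err}(x)\le1$, we have $y_i(t)-y_l(t)\ge-n$ for $i<l$, and $y_i(t)\ge-n$.

Let $[t_1,t_2]$ be a linear piece of $y$, with velocity $\sigma\in\{0,\pm1\}^n$. Call an integer $t$ *quiet* if
$$[t-1,t]\subset[t_1+10\varrho,\ t_2-10\varrho]$$
for such a piece. Only $O(n^3\varrho)$ of the steps $1,\dots,w$ are not quiet.

During a quiet step we have $|y_i-y_l|\ge9\varrho$ whenever $\sigma_i\ne\sigma_l$, and $y_i\ge9\varrho$ whenever $\sigma_i\ne0$. So each integer $s$ within $\varrho$ of some $y_i(t-1)$ has a well-defined velocity $\sigma(s)=\sigma_i$.

Call a pattern *local* if it satisfies the following linear equations.

(a) The multiplicity of the part $s$ in $x^t$ is zero unless $|s-y_i(t)|\le\varrho$ for some $i$.

(b) For quiet $t$, $x^t$ is obtained from $x^{t-1}$ by replacing each part $s$ by $s+\sigma(s)$. Likewise $p^t$ is obtained from $x^{t-1}$ by replacing each part $s$ by $s+\max(\sigma(s),0)$.

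**Proposition 6.1.** *If $c_n(\beta)\ne0$, then there is an integral local pattern. The existence of a real local pattern can be decided in polynomial time.*

**Proof.** Let $z$ be the solution given by Theorem 4.2. Its pattern satisfies (a).

On a linear piece of $y$, the function $\pi_z(t)[j]-\pi_x(t)[j]$ is convex, has integer slopes, and is bounded by $R$ in absolute value. So it is constant at distance more than $2R$ from the ends. Hence for quiet $t$ the column $C_t$ of $z$ has weight $\sigma$. Since $\sigma$ has $k_t$ nonzero entries,
$$I_t=\{i\mid\sigma_i=1\},\qquad J_t=\{i\mid\sigma_i=-1\}.$$
This is (b).

Now consider real arrays satisfying (a) and (b). Along a run of quiet steps, the parts keep their order and stay nonnegative, and (a) passes from each step to the next. The sets $I_t$ and $J_t$ are disjoint and do not change along the run. So $g_t$ is weakly decreasing, and $g_t=h_t=g_{t+1}$ for two consecutive quiet steps. Thus (2.2) holds automatically inside the run, and (2.1) is the same equation at each of its steps.

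We may therefore discard all steps of a run except the first and the last. These two are related by a known translation of the parts.

Polynomially many steps remain. By (a), each remaining $x^t$ has $O(n\varrho)$ possible parts. So does $p^t$, since $p^t_s-p^t_{s+1}\le x^t_{s-1}-x^t_{s+1}$ for $s\ge1$. The lists in the proof of Proposition 2.3(2) then contain $O(n\varrho)$ distinct unknowns. We obtain an explicit linear program of polynomial size. ∎

### 6.2. Proof of the main theorem

Run the linear program of Proposition 6.1. If it is infeasible, then $c_n(\beta)=0$.

If it is feasible, then $c_{mn}(\beta^{(m)})\ne0$ for some $m$, by Proposition 2.3(3). Hence $c_{2n}(\beta^{(2)})\ne0$ by Theorem 5.1.

Finally, suppose that $n$ is even and the three weights are combinations of $\omega_2,\omega_4,\dots,\omega_n$. Then $\beta=\gamma^{(2)}$ for a triple $\gamma$ of rank $n/2$, and $\beta^{(2)}=\gamma^{(4)}$. If $c_{2n}(\beta^{(2)})\neq0$, then Theorem 5.1 applied to $\gamma$ gives $c_n(\beta)\ne0$. ∎

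**Corollary 6.2.** *For arbitrary $\beta$, nonvanishing of $c_n(\beta)$ can be decided deterministically in time $n^{O(n)}$ times a polynomial in the number of digits of $\beta$.*

**Proof.** By Propositions 2.3(1) and 6.1, it suffices to search for an integral local pattern. At each of the polynomially many remaining steps, there are $n^{O(n)}$ possible integral triples $(x^{t-1},p^t,x^t)$. All conditions involve at most two consecutive remaining steps. So this is a reachability problem in a graph with $n^{O(n)}$ vertices. ∎

**Remark 6.3.** The factor two in Theorem 5.1 comes only from the odd cycles in Lemma 5.5. By Lemma 5.6, the Conjecture would follow if a feasible $\delta$ could always be replaced by an integral one when $|\lambda|+|\mu|+|\nu|$ is even. In that case the algorithm above, together with this parity check, would decide nonvanishing for all symplectic weights in polynomial time.
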